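\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\HA}{HA}
\DeclareMathOperator{\HL}{HL}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Chern}{ch}

\newcommand*{\C}{{\mathbb{C}}}
\newcommand*{\Z}{{\mathbb{Z}}}
\newcommand*{\N}{{\mathbb{N}}}
\newcommand*{\CINF}{C^\infty}
\newcommand*{\Rat}{\mathcal{H}}
\newcommand*{\Sch}{\mathcal{S}}
\newcommand*{\Comp}{\mathcal{K}}
\newcommand*{\Rep}{\mathrm{R}}
\newcommand*{\CX}{\mathsf{C}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\ev}{\mathrm{ev}}
\newcommand*{\defeq}{\mathrel{:=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic and local cyclic cohomology]{Agreement between analytic
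  and local cyclic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that bivariant analytic and local cyclic cohomology agree,
  for the precompact bornology, if the first variable is a separable
  Banach algebra with the bounded approximation property, or a
  Fr\'echet algebra of a similar kind, and the second variable is any
  Fr\'echet algebra.  On all $C^\ast$-algebras, the analytic theory is
  stable and invariant under continuous homotopies.  It receives a
  Chern-Connes character from Kasparov theory and satisfies the
  Universal Coefficient Theorem.  This determines the analytic cyclic
  cohomology of the convolution algebras of compact Lie groups and
  answers a question of Meyer.  The two theories differ for some
  non-separable commutative $C^\ast$-algebras.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Analytic and local cyclic cohomology are built from the same chain
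complex.  The analytic theory~$\HA$ is Connes's entire cyclic
cohomology~\cite{Connes:Entire} in the bornological form given to it by
Meyer~\cite{Meyer:Analytic}.  Its classes are represented by chain
maps.  The local theory~$\HL$ of Puschnigg~\cite{Puschnigg:Local}
arises from it by inverting the local homotopy equivalences.  It is
much easier to compute, but its classes need not come from cocycles.
We study the canonical map
\begin{equation}  \label{eq:comparison}
  \HA_\ast(A,B) \to \HL_\ast(A,B).
\end{equation}
Throughout, Banach and Fr\'echet algebras carry the precompact
bornology.

In~\cite{Meyer:Comparisons}, Meyer proves a Universal Coefficient
Theorem (UCT) for the local theory and computes this theory for the
convolution algebras $\CINF(K)$ and $C^\ast(K)$ of a compact Lie
group~$K$.  He shows that $\HA^\ast\to\HL^\ast$ is surjective for these
two algebras and leaves open whether it is injective.  Earlier, he had
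expressed the hope that analytic cyclic cohomology is
$C^\ast$-stable and invariant under continuous homotopies, and had
constructed a Chern-Connes character on $\K$-homology by a method that
does not reach the bivariant case~\cite{Meyer:Analytic}.  For the local
theory, stability, homotopy invariance and the bivariant character are
due to Puschnigg~\cite{Puschnigg:Local}, see also~\cite{Meyer:Book}.
To our knowledge, the questions about the analytic theory have remained
open.  The introduction of~\cite{Meyer-Mukherjee} credits it only with
invariance under smooth homotopies, and the recent character of Datta
and Mukherjee~\cite{Datta-Mukherjee} takes values in the local theory.

Our main result, Theorem~\ref{the:comparison}, says
that~\eqref{eq:comparison} is an isomorphism for \emph{every}
Fr\'echet algebra~$B$ if $A$ is an admissible Fr\'echet algebra whose
identity map is a pointwise limit of a sequence of compact operators
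(in the sense of Section~\ref{sec:comparison}).  This covers all
separable Banach algebras with the bounded approximation property, all
separable nuclear $C^\ast$-algebras, with or without the UCT, and
$\CINF(K)$.

Without any separability or approximation hypothesis, we show that the
bivariant analytic theory is invariant under continuous homotopies of
Banach algebras and is stable on $C^\ast$-algebras.  Hence the
Chern-Connes character for separable $C^\ast$-algebras lifts to a
functor $\KK\to\HA$ (Theorem~\ref{the:properties}).  We deduce that the
UCT of~\cite{Meyer:Comparisons} already holds before localization.  If
$A$ is a separable $C^\ast$-algebra that satisfies the UCT in Kasparov
theory and $B$ is an admissible Fr\'echet algebra, then
$$
\HA_\ast(A,B) \cong \Hom_\Z\bigl(\K_\ast(A),\HA_\ast(B)\bigr)
$$
(Theorem~\ref{the:UCT}).  For a compact Lie group with representation
ring~$\Rep(K)$ we get
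$$
\HA^0(\CINF(K)) \cong \HA^0(C^\ast(K)) \cong \Hom_\Z(\Rep(K),\C),
$$
and the odd groups vanish.

The map~\eqref{eq:comparison} is not an isomorphism for all
$C^\ast$-algebras.  It fails to be surjective for $A=c_0(\Gamma)$ with
uncountable~$\Gamma$ and $B=\C$.  It also fails to be surjective for
$A=c_0(\Z)$ and a suitable~$B$ that is not a Fr\'echet algebra.  We do
not know whether the approximation hypothesis can be dropped for
separable~$A$.

The use of almost multiplicative linear maps and of affine homotopies
between them goes back to Puschnigg
\cite{Puschnigg:Asymptotic,Puschnigg:Local}.  It yields chain maps that
are defined on larger and larger parts of the analytic complex.  The
new step is to glue them to a single bounded chain map.  We follow the
classical proof of the Mittag-Leffler Theorem, replacing Taylor
polynomials by a truncation that involves the degrees in both the
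source and the target (Lemma~\ref{lem:criterion}).  The analytic
cocycles for arbitrary Fredholm modules in~\cite{Meyer:Analytic} are a
precursor of the chain maps obtained in this way.

\section{Preparations}
\label{sec:preparations}

We collect the facts about the two theories that we use.  They can be
found in \cite{Meyer:Analytic,Meyer:Book}, and the underlying algebra
is that of Cuntz and Quillen~\cite{Cuntz-Quillen}.  Complexes are
$\Z/2$-graded complexes of complete bornological vector spaces, and
$[\partial,T]$ denotes the graded commutator.  Homomorphisms between
Fr\'echet algebras are continuous, and norms on Banach algebras are
submultiplicative.

For a subset~$W$ of an algebra we put $W^\infty\defeq\bigcup_{n\ge1}W^n$
and $W^+\defeq W\cup\{1\}$, where $1$ is an adjoined unit.  For a
seminorm~$p$ we put $p(W)\defeq\sup_{w\in W}p(w)$.  A Fr\'echet algebra
is \emph{admissible} if it has a neighborhood~$U$ of zero such that
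$W^\infty$ is precompact for all precompact $W\subseteq U$.  The
letter~$U$ always denotes such a neighborhood.  Banach algebras are
admissible.

Let $A$ be a Fr\'echet algebra and let $\CX(A)\defeq X(\mathcal TA)$ be
its analytic cyclic complex.  As a graded vector space, $\CX(A)$ is a
completion of the space of non-commutative differential forms.  A
\emph{monomial of length~$n\ge1$} with \emph{letters} $a_1,\dots,a_n$
is one of the forms
$$
a_1\,da_2\dots da_n,\qquad da_1\,da_2\dots da_n.
$$
For a precompact set $S\subseteq A$, let $[S]$ be the set of all
monomials with letters in~$S$, and let
$$
\beta(S)\defeq\Bigl\{\sum\nolimits_{i=1}^\infty\lambda_i\omega_i \Bigm|
\omega_i\in[S],\ \sum|\lambda_i|\le1\Bigr\}.
$$
A subset of $\CX(A)$ is bounded if and only if it lies in
some~$\beta(S)$.  Let $P_n$ be the projection onto the forms of
length~$n$.  For real~$x$, put $P_{\le x}\defeq\sum_{1\le n\le x}P_n$
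and $P_{>x}\defeq\id-P_{\le x}$.  These maps preserve the
$\Z/2$-grading.  Rescaling the letters shows that, for $t\ge1$,
\begin{equation}  \label{eq:scaling}
  P_{\le x}\beta(S)\subseteq t^{x}\beta(S/t),
  \qquad
  P_{>x}\beta(S)\subseteq t^{-x}\beta(tS).
\end{equation}

Let $\Omega(A)\defeq\bigoplus_nP_n\CX(A)$ with the direct sum
bornology.  This is a subcomplex of~$\CX(A)$, namely the $X$-complex of
the tensor algebra of~$A$.  A \emph{formal map} is a bounded linear map
$T\colon\Omega(A)\to D$ to a complex~$D$.  We call~$T$ \emph{bounded
on~$S$} if $T[S]$ is bounded.  In this case, $Tx\defeq\sum_nTP_nx$
extends~$T$ to the span of~$\beta(S)$, and
\begin{equation}  \label{eq:extension}
  T\Bigl(\sum\lambda_i\omega_i\Bigr)=\sum\lambda_iT\omega_i
  \qquad\text{for $\omega_i\in[S]$, $\sum|\lambda_i|\le1$.}
\end{equation}
We call~$T$ \emph{analytic} if it is bounded on all precompact sets.
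Analytic maps are the same as bounded linear maps $\CX(A)\to D$.

The tensor algebra is the even part of $\Omega(A)$ with the Fedosov
product $x\odot y=xy-dx\,dy$.  It is functorial for linear maps.  So a
continuous linear map $g\colon A\to B$ induces a formal chain map
$g_\ast\colon\Omega(A)\to\Omega(B)\subseteq\CX(B)$, and
$(fg)_\ast=f_\ast g_\ast$.  On even forms, $g_\ast$ is multiplicative
for~$\odot$.  With the \emph{curvature}
$\omega_g(a,a')\defeq g(aa')-g(a)g(a')$, it is given by
\begin{equation}  \label{eq:induced}
  \begin{gathered}
    g_\ast(a)=g(a),\qquad
    g_\ast(da\,da')=\omega_g(a,a')+dg(a)\,dg(a'),\\
    g_\ast(x\,da)=g_\ast(x)\,dg(a)
    \qquad\text{for $x$ even or $x=1$.}
  \end{gathered}
\end{equation}
If $g$ is a homomorphism, then $g_\ast[S]\subseteq[g(S)]$, so
that~$g_\ast$ is analytic.

The space $\HA_\ast(A,B)$ is the homology of the complex of bounded
maps $\CX(A)\to\CX(B)$.  The complex $\CX(\C)$ is homotopy equivalent
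to~$\C$, and we write $\HA^\ast(A)=\HA_\ast(A,\C)$ and
$\HA_\ast(B)=\HA_\ast(\C,B)$.  The analytic theory has the following
properties.
\begin{itemize}
\item Smoothly homotopic homomorphisms have the same class.
\item The corner embedding of~$B$ into the algebra $\Sch(\N^2,B)$ of
  rapidly decreasing matrices is an $\HA$-equivalence.
\item Extensions with a bounded linear section yield six term exact
  sequences in both variables (see also~\cite{Meyer:Excision}).
\end{itemize}

A bounded chain map $D'\to D$ is a \emph{local homotopy equivalence} if
$\Hom(E,D')\to\Hom(E,D)$ is a quasi-isomorphism for all complexes~$E$
of Banach spaces.  The \emph{local homotopy category} is obtained by
inverting these maps in the homotopy category of complexes of inductive
systems of Banach spaces, which contains the bornological homotopy
category as a full subcategory.  For Fr\'echet algebras and for direct
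sums of matrix algebras, $\HL_\ast(A,B)$ is the space of morphisms
$\CX(A)\to\CX(B)$ in the local homotopy category, and
\eqref{eq:comparison} is the localization map; see
\cite[Theorem~2.13 and Section~2.3]{Meyer:Book}.

Let $F_1\subseteq F_2\subseteq\dotsb$ be complexes with bounded
inclusions.  Their \emph{telescope} is the direct sum of two copies of
each~$F_k$, embedded by a chain map~$i_k$ and an odd map~$j_k$ with
$[\partial,j_k]=i_{k+1}-i_k$ on~$F_k$.  We use two standard facts.
\begin{itemize}
\item[(L1)] If $P$ is a direct sum or a telescope of complexes of
  Banach spaces, then morphisms $P\to D$ in the local homotopy category
  are the same as homotopy classes of bounded chain maps.
\item[(L2)] Let the~$F_k$ be subcomplexes of~$D$ with bounded
  inclusions, and let each bounded subset of~$D$ be bounded in
  some~$F_k$.  Then the map from the telescope to~$D$ that is the
  inclusion on~$i_kF_k$ and zero on~$j_kF_k$ is a local homotopy
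  equivalence.
\end{itemize}
Indeed, in~(L1) the functor $\Hom(P,-)$ turns local homotopy
equivalences into quasi-isomorphisms.  In~(L2), $\Hom(E,D)$ is the
inductive limit of the complexes $\Hom(E,F_k)$ for any complex~$E$ of
Banach spaces.

Finally, we fix homotopy operators.  Let $\Delta^q$ be the standard
simplex and $B[\Delta^q]\defeq\CINF(\Delta^q,B)$.  Let
$c\colon B\to B[\Delta^q]$ be the inclusion of the constants and let
$e_{01},e_{12},e_{02}\colon B[\Delta^2]\to B[\Delta^1]$ be the
restrictions to the edges.

\begin{lemma}  \label{lem:homotopies}
  For each Fr\'echet algebra~$B$ there is a bounded odd map
  $H_B\colon\CX(B[\Delta^1])\to\CX(B)$ with
  $[\partial,H_B]=\ev_{1\ast}-\ev_{0\ast}$ and $H_Bc_\ast=0$.  For such
  maps and any homomorphism $\iota\colon B\to B'$, there are bounded
  even maps $H'$ and~$H''$ with
  $$
  [\partial,H']=H_B(e_{01\ast}+e_{12\ast}-e_{02\ast}),
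  \qquad
  [\partial,H'']=\iota_\ast H_B-H_{B'}\,\iota[\Delta^1]_\ast.
  $$
\end{lemma}

\begin{proof}
  Smooth homotopy invariance yields~$H$ with
  $[\partial,H]=\ev_{1\ast}-\ev_{0\ast}$.  Put
  $H_B\defeq H(\id-c_\ast\ev_{0\ast})$.  The right hand sides of the two
  displayed equations are cycles, and they vanish when composed
  with~$c_\ast$.  Since simplices are smoothly contractible, $c_\ast$ is
  a homotopy equivalence.  So these cycles are boundaries.
\end{proof}

\section{Behavior for sequences of chain maps}
\label{sec:sequences}

Let $A$ be a Fr\'echet algebra and $D$ a complex.  A sequence
$(T_k)_{k\ge1}$ of formal maps $\Omega(A)\to D$ is \emph{null} if for
each precompact $S\subseteq A$ there are $k_0$ and a bounded set
$\Sigma\subseteq D$ with
$$
T_k[S]\subseteq2^{-k}\Sigma\qquad\text{for all $k\ge k_0$.}
$$
It is \emph{tame} if it is the sum of a null sequence and an arbitrary
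sequence of analytic maps.  Tameness is preserved by sums, by the shift
$k\mapsto k+1$, by composition on the left with a bounded map, and by
composition on the right with~$\partial$ or with~$f_\ast$ for a
homomorphism~$f$.  If $(T_k)$ is tame and $S$ is precompact, then $T_k$
is bounded on~$S$ for all large~$k$.  In particular, \emph{a constant
tame sequence consists of an analytic map}.

\begin{lemma}  \label{lem:ML}
  For each tame sequence~$(T_k)$ there is a tame sequence~$(G_k)$ with
  $G_{k+1}-G_k=T_k$.
\end{lemma}

\begin{proof}
  Write $T_k=T_k'+T_k''$ with analytic~$T_k'$ and a null
  sequence~$(T_k'')$.  Put
  $$
  G_k\defeq\sum_{j<k}T_j'-\sum_{j\ge k}T_j''.
  $$
  A bounded subset of $\Omega(A)$ lies in some $P_{\le n}\beta(S)$.
  By~\eqref{eq:extension}, the series converges geometrically on this
  set.  So it defines a formal map.  The tails
  $\sum_{j\ge k}T_j''$ form a null sequence, and the finite sums are
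  analytic.
\end{proof}

A \emph{coherent sequence} is a pair $(\Phi_k,T_k)$ of tame sequences,
with $\Phi_k$ even and $T_k$ odd, such that
\begin{equation}  \label{eq:coherent}
  [\partial,\Phi_k]=0,\qquad \Phi_{k+1}-\Phi_k=[\partial,T_k].
\end{equation}
It is \emph{exact} if there are tame sequences of odd maps~$h_k$ and
even maps~$\zeta_k$ with
\begin{equation}  \label{eq:exact}
  \Phi_k=[\partial,h_k],\qquad T_k=h_{k+1}-h_k+[\partial,\zeta_k].
\end{equation}
We write~$\sim$ for equality up to an exact sequence.  The same
formulas describe chain maps~$\phi$ and null homotopies~$h$ on a
telescope, by $\Phi_k=\phi i_k$, $T_k=\phi j_k$, $h_k=hi_k$ and
$\zeta_k=hj_k$.

\begin{proposition}  \label{pro:gluing}
  Every coherent sequence is equivalent to $(\Phi,0)$ for an analytic
  chain map~$\Phi$.  If $(\Phi,0)$ is exact, then $\Phi=[\partial,h]$
  for an analytic map~$h$.
\end{proposition}

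\begin{proof}
  Given $(\Phi_k,T_k)$, choose a tame sequence of odd maps with
  $G_{k+1}-G_k=T_k$.  Then $\Phi\defeq\Phi_k-[\partial,G_k]$ does not
  depend on~$k$ and is therefore analytic.  The difference
  $(\Phi_k,T_k)-(\Phi,0)=([\partial,G_k],G_{k+1}-G_k)$ is exact.

  If $(\Phi,0)$ satisfies~\eqref{eq:exact}, choose a tame sequence of
  even maps with $G_{k+1}-G_k=\zeta_k$.  Then
  $h\defeq h_k+[\partial,G_k]$ does not depend on~$k$ and is therefore
  analytic.  Its boundary is~$\Phi$.
\end{proof}

The next lemma provides all our tame sequences.  It is important that
the numbers~$\mu_k$ may grow arbitrarily fast.

\begin{lemma}  \label{lem:criterion}
  Let $B$ be a Fr\'echet algebra.  A sequence of formal maps
  $T_k\colon\Omega(A)\to\CX(B)$ is tame if it has the following two
  properties.
  \begin{enumerate}
  \item For each~$k$ and each precompact~$S$ there is $\lambda\ge1$
    such that $T_k$ is bounded on~$S/\lambda$.
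  \item There are numbers $\mu_k\ge1$ such that for each precompact~$S$
    and all large~$k$ there are precompact sets $R_k\subseteq B$ with
    $T_k[S]\subseteq\beta(R_k)$ and with $p(R_k)=O(\mu_k)$ for each
    continuous seminorm~$p$ on~$B$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $t_k\defeq2k\mu_k$ and define $c_k>0$ by $t_k^{c_k}=2$.  Write
  $T_k=T_k'+T_k''$ with
  $$
  T_k'\defeq\sum_nP_{>c_k(n-k)}\,T_kP_n,
  \qquad
  T_k''\defeq\sum_nP_{\le c_k(n-k)}\,T_kP_n.
  $$
  Let $S$ be precompact and let $\omega\in[S]$ have length~$n$.

  Fix~$k$.  By~(1), there are $\lambda\ge1$ and a precompact set~$R'$,
  both independent of~$\omega$, with
  $T_k\omega\in\lambda^n\beta(R')$.  Choose $t\ge1$ with
  $t^{c_k}=\lambda$.  Then~\eqref{eq:scaling} gives
  $$
  T_k'\omega\in\lambda^nt^{-c_k(n-k)}\beta(tR')=\lambda^k\beta(tR').
  $$
  Hence $T_k'$ is analytic.

  Now apply~(2) to~$2S$.  For $k\ge k_0$ we get
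  $T_k\omega\in2^{-n}\beta(R_k)$, and~\eqref{eq:scaling} gives
  $$
  T_k''\omega\in2^{-n}t_k^{c_k(n-k)}\beta(R_k/t_k)
  =2^{-k}\beta(R_k/t_k).
  $$
  The set $R\defeq\bigcup_{k\ge k_0}R_k/t_k$ is precompact because
  each~$R_k$ is precompact and $p(R_k/t_k)\to0$ for all~$p$.  We have
  $T_k''[S]\subseteq2^{-k}\beta(R)$ for $k\ge k_0$.  Hence $(T_k'')$ is
  null.
\end{proof}

\section{Behavior for almost multiplicative maps}
\label{sec:almost}

We need quantitative forms of two familiar facts.  The first is that a
linear map with small curvature acts on analytic forms
(compare~\cite{Meyer:Analytic,Puschnigg:Local}).  Let $A$ and~$B$ be
Fr\'echet algebras.

\begin{lemma}  \label{lem:Fedosov}
  Let $g\colon A\to B$ be a continuous linear map.  Let $S\subseteq A$
  and $G,M\subseteq B$ be precompact sets with
  $$
  g(S)\subseteq G,\qquad 2\omega_g(S,S)\subseteq M,\qquad
  M^2\subseteq M.
  $$
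  Then $g_\ast[S]\subseteq\beta(6N)$ for the precompact set
  $N\defeq G^+M^+G^+\setminus\{1\}$.
\end{lemma}

\begin{proof}
  Let $Z$ be the set of forms $9^ju\,\nu$ with $j\ge0$, $u\in M^+G^+$
  and $\nu=dv_1\dots dv_{2j}$, $v_i\in N$.  Let~$\Sigma$ be the
  absolutely convex hull of $Z\setminus\{1\}$.  With the convention
  $d1=0$, we have
  \begin{align*}
    x\odot u\nu&=xu\,\nu-dx\,du\,\nu,\\
    dy\,dy'\odot u\nu
    &=\bigl(dy\,d(y'u)-d(yy')\,du+y\,dy'\,du\bigr)\,\nu.
  \end{align*}
  Hence $x\odot Z\subseteq\frac{10}9\Sigma$ for $x\in M$, and
  $dy\,dy'\odot Z\subseteq\frac39\Sigma$ for $y,y'\in G$.
  By~\eqref{eq:induced}, left multiplication by $g_\ast(da\,da')$ with
  $a,a'\in S$ maps~$Z$ into
  $(\frac59+\frac39)\Sigma\subseteq\Sigma$.  Induction shows that
  $g_\ast(da_1\dots da_{2n})\in\Sigma$ for $a_i\in S$ and $n\ge1$.

  The images of the other monomials in~$[S]$ arise from these forms or
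  from~$1$ by left Fedosov multiplication with an element of~$G$, right
  multiplication with an element of~$dG$, or both.  So each image is at
  most~$2$ times an absolutely convex combination of forms~$9^j\omega$,
  where $\omega\in[N]$ has length at least~$2j$.  Such forms lie
  in~$\beta(3N)$, and $2\beta(3N)\subseteq\beta(6N)$.
\end{proof}

The second fact is that powers of smooth functions are controlled by
powers of their values.  For $W\subseteq B[\Delta^q]$, let
$W(\Delta^q)\subseteq B$ be the set of all values of all functions
in~$W$.

\begin{lemma}  \label{lem:Leibniz}
  For each continuous seminorm~$p$ on $B[\Delta^q]$ there are
  constants $\kappa$ and~$l$ and continuous seminorms $p'$ on~$B$ and
  $p''$ on $B[\Delta^q]$ such that
  $$
  p(W^n)\le\kappa\,n^l2^{-n}\bigl(1+p'(M)+p''(W)\bigr)^{2l+1}
  $$
  for all $n\ge1$ and all $W\subseteq B[\Delta^q]$, where
  $M\defeq(2W(\Delta^q))^\infty$.  In particular, $W^\infty$ is
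  precompact if $W$ and~$M$ are.
\end{lemma}

\begin{proof}
  The seminorm~$p$ involves derivatives up to some order~$l$.  Such a
  derivative of $w_1\dotsm w_n$ is a sum of at most~$n^l$ products with
  at most~$l$ differentiated factors.  The other factors form at most
  $l+1$ runs of total length at least $n-l$.  A run of length~$m$ has
  values in $2^{-m}M$.  The estimate follows from the continuity of
  products of at most $2l+1$ factors in~$B$.  If $W$ and~$M$ are
  precompact, then the sets~$W^n$ are precompact and tend to zero.  So
  their union is precompact.
\end{proof}

Continuous linear maps $g^0,\dots,g^q\colon A\to B$ define a map
$$
[g^0,\dots,g^q]\colon A\to B[\Delta^q],\qquad
a\mapsto\Bigl(t\mapsto\sum t_ig^i(a)\Bigr).
$$
Now let $B$ be admissible and consider a sequence of tuples
$(g_k^0,\dots,g_k^q)$.  For precompact $S\subseteq A$, define
precompact sets
$$
G_k(S)\defeq\bigcup_gg(S),\qquad W_k(S)\defeq\bigcup_g\omega_g(S,S),
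$$
where $g$ runs through the convex hull of $g_k^0,\dots,g_k^q$.  We call
the sequence \emph{controlled} if there are $\mu_k\ge1$ such that, for
each precompact~$S$, the set $W_k(S)^\infty$ is precompact for all
large~$k$ and
$$
p\bigl(G_k(S)\cup W_k(S)^\infty\bigr)=O(\mu_k)
$$
for all continuous seminorms~$p$ on~$B$.

\begin{proposition}  \label{pro:controlled}
  If $(g_k^0,\dots,g_k^q)$ is controlled, then the formal maps
  $[g_k^0,\dots,g_k^q]_\ast\colon\Omega(A)\to\CX(B[\Delta^q])$ form a
  tame sequence.
\end{proposition}

\begin{proof}
  Put $g_k\defeq[g_k^0,\dots,g_k^q]$ and
  $Y_k\defeq2\omega_{g_k}(S,S)$.  Then $Y_k$ is precompact and
  $2Y_k(\Delta^q)=W_k(2S)$.  If $W_k(2S)^\infty$ is precompact, then so
  is~$Y_k^\infty$ by Lemma~\ref{lem:Leibniz}.  In this case,
  Lemma~\ref{lem:Fedosov} with $G=g_k(S)$ and $M=Y_k^\infty$ yields a
  precompact set~$R_k$ with $g_{k\ast}[S]\subseteq\beta(R_k)$.

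  For fixed~$k$ and large~$\lambda$, we have
  $W_k(2S/\lambda)\subseteq U$.  This gives condition~(1) of
  Lemma~\ref{lem:criterion}.  For fixed~$S$, the argument above applies
  for all large~$k$.  Each seminorm of $g_k(S)$ and of~$Y_k$ is bounded
  by a polynomial in seminorms of $G_k(S\cup S^2)$.  By
  Lemma~\ref{lem:Leibniz}, each seminorm of~$R_k$ is bounded by a
  polynomial in~$\mu_k$ whose coefficients do not depend on~$k$.  So
  condition~(2) holds with the numbers $\exp\mu_k$.
\end{proof}

Thus a sequence of maps $g_k\colon A\to B$ for which $(g_k,g_{k+1})$ is
controlled yields a coherent sequence
$$
\mathbf c(g_k)\defeq\bigl(g_{k\ast},\,H_B[g_k,g_{k+1}]_\ast\bigr).
$$

\begin{proposition}  \label{pro:limit}
  Let $B$ be admissible and let $g_k\colon A\to B$ be continuous linear
  maps that converge pointwise to a homomorphism~$f$.  Then
  $(g_k,g_{k+1},f)$ is controlled, $W_k(S)\to0$ for all precompact~$S$,
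  and $\mathbf c(g_k)\sim(f_\ast,0)$.
\end{proposition}

\begin{proof}
  By the Banach--Steinhaus Theorem, the convergence is uniform on
  precompact sets.  So $\bigcup_kG_k(S)$ is precompact and
  $W_k(S)\to0$.  For large~$k_0$, the union
  $\bigcup_{k\ge k_0}W_k(S)$ is therefore a precompact subset of~$U$.
  Hence the sequence is controlled with $\mu_k=1$.  Put
  $$
  \eta_k\defeq H_B[g_k,g_{k+1}]_\ast,\qquad
  \theta_k\defeq H_B[g_k,f]_\ast,\qquad
  \zeta_k\defeq-H'[g_k,g_{k+1},f]_\ast.
  $$
  These sequences are tame by Proposition~\ref{pro:controlled}.
  Lemma~\ref{lem:homotopies} gives
  $$
  f_\ast-g_{k\ast}=[\partial,\theta_k],\qquad
  -\eta_k=\theta_{k+1}-\theta_k+[\partial,\zeta_k].
  $$
  Thus $(f_\ast,0)-\mathbf c(g_k)$ is exact.
\end{proof}

\section{Comparison of the analytic and local theories}
\label{sec:comparison}

We say that a Fr\'echet algebra~$A$ \emph{has compact approximations}
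if there are a sequence of continuous linear maps $\pi_k\colon A\to A$
converging pointwise to the identity and a neighborhood~$V$ of zero
such that all the sets $\pi_k(V)$ are precompact.  The maps~$\pi_k$
need not be multiplicative.  A Banach algebra has compact
approximations if and only if it is separable and has the bounded
compact approximation property, which is weaker than the bounded
approximation property.  Separable nuclear $C^\ast$-algebras are
examples.

\begin{theorem}  \label{the:comparison}
  Let $A$ be an admissible Fr\'echet algebra that has compact
  approximations and let $B$ be any Fr\'echet algebra.  Then the
  canonical map
  $$
  \HA_\ast(A,B)\to\HL_\ast(A,B)
  $$
  is an isomorphism.  In particular, $\HA^\ast(A)\cong\HL^\ast(A)$.
\end{theorem}

\begin{proof}
  Let $C\defeq\CX(A)$.  Let $D$ be $\CX(B)$ or the same complex with
  shifted grading, so that we only have to consider even morphisms
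  $C\to D$.  Put
  $$
  \Pi_k\defeq\pi_{k\ast},\qquad
  \eta_k\defeq H_A[\pi_k,\pi_{k+1}]_\ast.
  $$
  Proposition~\ref{pro:limit} gives
  \begin{equation}  \label{eq:identity}
    (\Pi_k,\eta_k)\sim(\id,0).
  \end{equation}

  First we factor this coherent sequence through a telescope of
  complexes of Banach spaces.  Form the sets $W_k(S)$ for the pair
  $(\pi_k,\pi_{k+1})$, and let $\mathcal U_k$ be the family of all
  precompact $S\subseteq A$ with
  $$
  S\cup S^2\subseteq kV,\qquad W_k(2S)\subseteq U.
  $$
  Each precompact set belongs to~$\mathcal U_k$ for all large~$k$.  For
  fixed~$k$, all sufficiently small multiples of it belong
  to~$\mathcal U_k$.

  Fix~$k$ and put $g\defeq[\pi_k,\pi_{k+1}]$.  The set $G\defeq g(kV)$
  is precompact in $A[\Delta^1]$.  So is
  $$
  Y\defeq\bigcup_{S\in\mathcal U_k}2\omega_g(S,S)\subseteq2(G-G^2).
  $$
  Since $2Y(\Delta^1)$ is a precompact subset of~$U$,
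  Lemma~\ref{lem:Leibniz} shows that $Y^\infty$ is precompact.  By
  Lemma~\ref{lem:Fedosov}, the sets $g_\ast[S]$ for $S\in\mathcal U_k$
  lie in a single bounded set.  We apply $\ev_{0\ast}$, $\ev_{1\ast}$
  and~$H_A$ to this set and find precompact sets
  $S_1\subseteq S_2\subseteq\dotsb$ in~$A$ such that
  \begin{equation}  \label{eq:uniform}
    \Pi_k[S]\cup\Pi_{k+1}[S]\cup\eta_k[S]\subseteq\beta(S_k)
    \qquad\text{for all $S\in\mathcal U_k$.}
  \end{equation}
  Let $E_k\subseteq C$ be the complex of Banach spaces spanned by the
  disk $\beta(S_k)+\partial\beta(S_k)$.  By~\eqref{eq:uniform} and
  rescaling, $\Pi_k$, $\Pi_{k+1}$ and~$\eta_k$ are formal maps
  to~$E_k$.  Let $P$ be the telescope of the~$E_k$ and
  $\epsilon\colon P\to C$ the canonical map.  Define formal maps to~$P$
  by
  $$
  r_k\defeq i_k\Pi_k,\qquad s_k\defeq i_k\eta_k+j_k\Pi_{k+1}.
  $$
  Then
  $$
  [\partial,r_k]=0,\qquad r_{k+1}-r_k=[\partial,s_k],\qquad
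  \epsilon r_k=\Pi_k,\qquad \epsilon s_k=\eta_k.
  $$

  We claim that $(\phi r_k)$ and $(\phi s_k)$ are tame for every bounded
  linear map $\phi\colon P\to D$.  By~\eqref{eq:uniform}, there are
  precompact sets $R_k\subseteq B$ such that $\phi r_k[S]$ and
  $\phi s_k[S]$ lie in~$\beta(R_k)$ for all $S\in\mathcal U_k$.  Let
  $(p_j)$ be a sequence of seminorms that defines the topology of~$B$.
  Then Lemma~\ref{lem:criterion} applies with
  $\mu_k\defeq1+\max_{j\le k}p_j(R_k)$.  This proves the claim.

  Next we prove injectivity.  Let $\Phi\colon C\to D$ be a bounded
  chain map that vanishes in the local homotopy category.  By~(L1),
  $\Phi\epsilon=[\partial,\psi]$ for a bounded odd map
  $\psi\colon P\to D$.  The sequences $h_k\defeq\psi r_k$ and
  $\zeta_k\defeq\psi s_k$ are tame, and
  $$
  [\partial,h_k]=\Phi\Pi_k,\qquad
  [\partial,\zeta_k]=[\partial,\psi]s_k-\psi[\partial,s_k]
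  =\Phi\eta_k-(h_{k+1}-h_k).
  $$
  So $(\Phi\Pi_k,\Phi\eta_k)$ is exact.  By~\eqref{eq:identity},
  $(\Phi,0)$ is exact as well.  Proposition~\ref{pro:gluing} shows
  that~$\Phi$ is null homotopic.

  Finally, we prove surjectivity.  Let $\xi\colon C\to D$ be a morphism
  in the local homotopy category.  By~(L1), $\xi\epsilon$ is represented
  by a bounded chain map $\phi\colon P\to D$.  The sequence
  $(\phi r_k,\phi s_k)$ is coherent.  Proposition~\ref{pro:gluing}
  yields a bounded chain map $\Phi\colon C\to D$ with
  \begin{equation}  \label{eq:glued}
    (\phi r_k,\phi s_k)\sim(\Phi,0).
  \end{equation}
  It remains to show that $\Phi$ represents~$\xi$.

  Consider the following six sequences of formal maps: $(r_k)$,
  $(s_k)$, and the four tame sequences that implement
  \eqref{eq:identity} and~\eqref{eq:glued} as in~\eqref{eq:exact}.  On
  any precompact set, all but finitely many of these maps are bounded.
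  For each precompact~$S$, choose a precompact set
  $S^\sharp\supseteq S$ with $\partial\beta(S)\subseteq\beta(S^\sharp)$.
  Let $\mathcal V_k$ be the family of those~$S$ for which all members of
  the six sequences with index at least~$k$ are bounded on~$S^\sharp$.
  Let $F_k\subseteq C$ be the subcomplex spanned by the disks
  $\beta(S)+\partial\beta(S)$ for $S\in\mathcal V_k$, with the bornology
  generated by these disks.  The~$F_k$ increase, and each bounded subset
  of~$C$ is bounded in one of them.  Let $Q$ be their telescope.  The
  canonical map $\epsilon'\colon Q\to C$ is a local homotopy equivalence
  by~(L2).

  The members of the six sequences with index at least~$k$ extend to
  bounded maps on~$F_k$.  By~\eqref{eq:extension}, the identities
  between them remain valid there.  Hence $ri_k\defeq r_k$ and
  $rj_k\defeq s_k$ define a bounded chain map $r\colon Q\to P$.
  Equations \eqref{eq:identity} and~\eqref{eq:glued} provide bounded
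  homotopies $\epsilon r\simeq\epsilon'$ and
  $\phi r\simeq\Phi\epsilon'$.  In the local homotopy category we get
  $$
  \Phi\epsilon'=\phi r=\xi\epsilon r=\xi\epsilon'.
  $$
  Since $\epsilon'$ is invertible there, $\Phi=\xi$.
\end{proof}

In particular, an $\HL$-equivalence between admissible Fr\'echet
algebras with compact approximations is already an $\HA$-equivalence.

\section{The Universal Coefficient Theorem}
\label{sec:UCT}

We begin with an analytic counterpart of the invariance of the local
theory under passage to smooth subalgebras
\cite{Puschnigg:Local,Meyer:Book}.  The maps~$\rho_k$ below need not be
compact, and $A$ need not be separable.

\begin{proposition}  \label{pro:smooth}
  Let $\iota\colon\mathcal A\to A$ be a homomorphism from a Fr\'echet
  algebra to a Banach algebra.  Assume the following.
  \begin{enumerate}
  \item If $W\subseteq\mathcal A$ is von Neumann bounded and
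    $\|\iota(w)\|\le1/2$ for all $w\in W$, then $p(W^n)\to0$ for each
    continuous seminorm~$p$ on~$\mathcal A$.
  \item There are continuous linear maps $\rho_k\colon A\to\mathcal A$
    such that $\iota\rho_k\to\id_A$ and $\rho_k\iota\to\id_{\mathcal A}$
    pointwise.
  \end{enumerate}
  Then $\iota$ is an $\HA$-equivalence.
\end{proposition}

\begin{proof}
  By~(1), $\mathcal A$ is admissible with
  $U=\{x\mid\|\iota(x)\|\le1/2\}$.  We check that
  $(\rho_k,\rho_{k+1})$ is controlled.  Let $G_k'$ be the set of all
  $g(a)$ and $W_k'$ the set of all $\omega_g(a,a')$ that lie in~$U$,
  where $\|a\|,\|a'\|\le k$ and $g$ is a convex combination of $\rho_k$
  and~$\rho_{k+1}$.  These sets are von Neumann bounded.  By~(1), so
  is~$(W_k')^\infty$.  Let $S\subseteq A$ be precompact.
  Proposition~\ref{pro:limit} for the maps~$\iota\rho_k$ shows that
  $\iota(W_k(S))\to0$.  So $G_k(S)\subseteq G_k'$ and
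  $W_k(S)\subseteq W_k'$ for large~$k$.  Then $W_k(S)^\infty$ is
  precompact, and we may take
  $$
  \mu_k\defeq1+\max_{j\le k}p_j\bigl(G_k'\cup(W_k')^\infty\bigr)
  $$
  for a defining sequence of seminorms~$(p_j)$ on~$\mathcal A$.

  By Proposition~\ref{pro:gluing}, there is a bounded chain map
  $\Phi\colon\CX(A)\to\CX(\mathcal A)$ with
  $(\Phi,0)\sim\mathbf c(\rho_k)$.  Proposition~\ref{pro:limit} gives
  $$
  (\Phi\iota_\ast,0)\sim\mathbf c(\rho_k\iota)\sim(\id,0).
  $$
  By Lemma~\ref{lem:homotopies},
  $$
  \iota_\ast\mathbf c(\rho_k)-\mathbf c(\iota\rho_k)
  =\bigl(0,[\partial,H''[\rho_k,\rho_{k+1}]_\ast]\bigr),
  $$
  and this is exact by Proposition~\ref{pro:controlled}.  Hence also
  $(\iota_\ast\Phi,0)\sim\mathbf c(\iota\rho_k)\sim(\id,0)$.  By
  Proposition~\ref{pro:gluing}, $\Phi$ is a homotopy inverse
  of~$\iota_\ast$.
\end{proof}

\begin{theorem}  \label{the:properties}
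  The bivariant analytic theory has the following properties.
  \begin{enumerate}
  \item For every Banach algebra~$B$, the two evaluation maps
    $C([0,1],B)\to B$ have the same class in~$\HA_0$.  Thus
    continuously homotopic homomorphisms to~$B$ have the same class.
  \item For every $C^\ast$-algebra~$B$, the corner embedding
    $B\to\Comp\otimes B$ is an $\HA$-equivalence.
  \item On separable $C^\ast$-algebras, there is a unique functor
    $$
    \Chern\colon\KK_0(A,B)\to\HA_0(A,B)
    $$
    that sends the class of each $\ast$-homomorphism~$f$ to the class
    of~$f_\ast$.  Its composite with~\eqref{eq:comparison} is
    Puschnigg's Chern-Connes character.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For~(1), we apply Proposition~\ref{pro:smooth} to
  $\CINF([0,1],B)\subseteq C([0,1],B)$.  Its first hypothesis follows
  from Lemma~\ref{lem:Leibniz}.  Choose a smooth function
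  $\varphi\ge0$ with support in $[0,1]$ and integral~$1$, and put
  $$
  (\rho_kf)(t)\defeq
  \int_0^1f\Bigl(\frac{(k-1)t+s}{k}\Bigr)\varphi(s)\,ds
  =k\int_0^1f(u)\,\varphi\bigl(ku-(k-1)t\bigr)\,du.
  $$
  The second expression shows that $\rho_k$ maps $C([0,1],B)$
  continuously to $\CINF([0,1],B)$.  The first one shows that
  $\rho_kf\to f$ uniformly and that
  $(\rho_kf)^{(l)}=(1-1/k)^l\rho_k(f^{(l)})$ for smooth~$f$.  So the
  second hypothesis holds as well.  The two evaluations have the same
  class on the smooth subalgebra, and (1) follows.

  For~(2), we apply Proposition~\ref{pro:smooth} to
  $\Sch(\N^2,B)\subseteq\Comp\otimes B$.  Let $\Lambda$ be the diagonal
  matrix with entries $1,2,3,\dotsc$.  The topology of $\Sch(\N^2,B)$
  is defined by the norms $p_l(x)\defeq\|\Lambda^lx\Lambda^l\|$.  For
  $n\ge2$ they satisfy
  $$
  p_l(x_1\dotsm x_n)\le p_l(x_1)\,\|x_2\|\dotsm\|x_{n-1}\|\,p_l(x_n).
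  $$
  This gives the first hypothesis.  For the second one, let $\rho_k$ be
  the compression to the upper left $k\times k$ corner.  Since
  $B\to\Sch(\N^2,B)$ is an $\HA$-equivalence, (2) follows.

  By (1), (2) and excision, the functor from separable
  $C^\ast$-algebras to the additive category~$\HA_0$ is homotopy
  invariant, stable and split exact.  Higson's theorem~\cite{Higson}
  asserts that every such functor factors uniquely through~$\KK_0$.
  The same uniqueness statement identifies the composite with the
  character in the local theory.
\end{proof}

\begin{theorem}[Universal Coefficient Theorem]  \label{the:UCT}
  Let $A$ be a separable $C^\ast$-algebra.
  \begin{enumerate}
  \item If $A$ is $\KK$-equivalent to a $C^\ast$-algebra that has
    compact approximations, then $\HA_\ast(A,B)\cong\HL_\ast(A,B)$ for
    all Fr\'echet algebras~$B$.
  \item If $A$ satisfies the UCT in Kasparov theory, then there is a
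    natural isomorphism
    $$
    \HA_\ast(A,B)\cong
    \Hom_\C\bigl(\K_\ast(A)\otimes_\Z\C,\HA_\ast(B)\bigr)
    $$
    for all admissible Fr\'echet algebras~$B$.  In particular,
    $$
    \HA^\ast(A)\cong\Hom_\Z(\K_\ast(A),\C).
    $$
  \item If $A$ and~$B$ are both separable $C^\ast$-algebras that
    satisfy the UCT in Kasparov theory, then
    $$
    \HA_\ast(A,B)\cong
    \Hom_\C\bigl(\K_\ast(A)\otimes_\Z\C,\K_\ast(B)\otimes_\Z\C\bigr).
    $$
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Theorem~\ref{the:properties}, a $\KK$-equivalence yields an
  $\HA$-equivalence and hence an $\HL$-equivalence.  These are
  compatible with~\eqref{eq:comparison}.  So (1) follows from
  Theorem~\ref{the:comparison}.

  If $A$ satisfies the UCT, it is $\KK$-equivalent to a separable
  commutative $C^\ast$-algebra.  The latter is nuclear, so (1) applies.
  Theorem~4.1 of~\cite{Meyer:Comparisons} and its proof show for
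  such~$A$ that the character $\K_\ast(A)\otimes_\Z\C\to\HL_\ast(A)$ is
  an isomorphism, and that the product induces an isomorphism
  $$
  \HL_\ast(A,B)\cong\Hom_\C(\HL_\ast(A),\HL_\ast(B))
  $$
  for all admissible~$B$.  Since $\HA_\ast(B)\cong\HL_\ast(B)$
  by~(L1), we obtain (2) and~(3).
\end{proof}

For instance, $\HA^\ast(C(X))\cong\Hom_\Z(\K^\ast(X),\C)$ for every
compact metrizable space~$X$.

\section{Computations in analytic cyclic cohomology}
\label{sec:computations}

Let $K$ be a compact Lie group.  It is shown in
\cite[Sections 2 and~5]{Meyer:Comparisons} that $\CINF(K)$ is
admissible, that the inclusion $\CINF(K)\to C^\ast(K)$ is an
$\HL$-equivalence, and that both algebras have
$\HL^0\cong\Hom_\Z(\Rep(K),\C)$ and $\HL^1=0$.

\begin{theorem}  \label{the:Lie}
  The inclusion $\CINF(K)\to C^\ast(K)$ is an $\HA$-equivalence.  For
  $A=\CINF(K)$ and $A=C^\ast(K)$, the map $\HA^\ast(A)\to\HL^\ast(A)$
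  is an isomorphism, so that
  $$
  \HA^0(A)\cong\Hom_\Z(\Rep(K),\C),\qquad \HA^1(A)=0.
  $$
\end{theorem}

\begin{proof}
  Let $\pi_k$ be the projection onto the sum of the Peter--Weyl
  components on which a fixed positive bi-invariant Laplacian has
  eigenvalue at most~$k$.  These maps have finite rank and converge
  pointwise to the identity, both on $\CINF(K)$ and on $C^\ast(K)$.
  They are all continuous for the $C^\ast$-norm.  So both algebras have
  compact approximations, and Theorem~\ref{the:comparison} applies.
\end{proof}

Von Neumann bounded subsets of $\CINF(K)$ are precompact.  So the
theorem also computes the entire cyclic cohomology of $\CINF(K)$ in the
original sense of Connes.

We now show that the countability assumptions on both variables in
Theorem~\ref{the:comparison} are needed.  For a set~$\Gamma$, let
$\C^{(\Gamma)}$ be the direct sum of copies of~$\C$ indexed
by~$\Gamma$, with the fine bornology, and let $e_\gamma$ be its basis
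vectors.  Let $\Chern(e_\gamma)$ be the image of a fixed cycle
generating $\HA_0(\C)$ under the homomorphism $1\mapsto e_\gamma$.  Let
$\Gamma$ be countably infinite.  Then these cycles define a homotopy
equivalence $\C^{(\Gamma)}\to\CX(\C^{(\Gamma)})$, and the inclusion
$\C^{(\Gamma)}\to c_0(\Gamma)$ is an $\HL$-equivalence.  This is
Proposition~3.1 of~\cite{Meyer:Comparisons}, together with its proof,
and Proposition~5.1 there for $K=S^1$.

\begin{proposition}  \label{pro:nonseparable}
  Let $\Gamma$ be an infinite set.  Pairing with the cycles
  $\Chern(e_\gamma)$ identifies $\HL^0(c_0(\Gamma))$ with the space of
  all functions $\Gamma\to\C$.  The image of $\HA^0(c_0(\Gamma))$
  consists exactly of the functions with countable support.
\end{proposition}

\begin{proof}
  A precompact subset of $c_0(\Gamma)$ lies in a retract
  $c_0(\Gamma_0)$ with countably infinite~$\Gamma_0$.  So for a
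  complex~$E$ of Banach spaces, $\Hom(E,\CX(c_0(\Gamma)))$ is the
  directed union of the complexes $\Hom(E,\CX(c_0(\Gamma_0)))$.  The
  countable case now implies that
  $\C^{(\Gamma)}\to\CX(c_0(\Gamma))$ is a local homotopy equivalence.
  By~(L1), this gives the first assertion.  Every function with
  countable support comes from an analytic cocycle on some retract
  $c_0(\Gamma_0)$ by Theorem~\ref{the:comparison}.

  Conversely, let $\phi$ be a bounded $n$-linear form on $c_0(\Gamma)$.
  We claim that
  $$
  \sum_\gamma|\phi(e_\gamma,\dots,e_\gamma)|\le\|\phi\|.
  $$
  Let $F\subseteq\Gamma$ be finite, let $z_\gamma$ be scalars of
  modulus one, and let $\sigma_{j,\gamma}$ be independent random signs.
  Put
  $$
  x_j\defeq\sum_{\gamma\in F}\sigma_{j,\gamma}e_\gamma
  \quad(1\le j<n),\qquad
  x_n\defeq\sum_{\gamma\in F}z_\gamma\,
  \sigma_{1,\gamma}\dotsm\sigma_{n-1,\gamma}\,e_\gamma.
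  $$
  These vectors have norm at most one, and the mean of
  $\phi(x_1,\dots,x_n)$ is
  $\sum_{\gamma\in F}z_\gamma\phi(e_\gamma,\dots,e_\gamma)$.  The claim
  follows.  An analytic cochain consists of countably many bounded
  multilinear forms.  So for all but countably many~$\gamma$, it
  vanishes on all monomials in the letter~$e_\gamma$ and hence on
  $\Chern(e_\gamma)$.
\end{proof}

Thus $\HA^0(C^\ast(K))\to\HL^0(C^\ast(K))$ is not surjective if $K$ is
a compact abelian group that is not metrizable, although $C^\ast(K)$
is commutative and has the metric approximation property.

\begin{proposition}  \label{pro:target}
  Let $\Rat(S^1)\cong\C^{(\Z)}$ be the convolution algebra of
  trigonometric polynomials with the fine bornology.  Then the map
  $$
  \HA_0(C^\ast(S^1),\Rat(S^1))\to\HL_0(C^\ast(S^1),\Rat(S^1))
  $$
  is not surjective.
\end{proposition}

\begin{proof}
  Let $A$ be a Fr\'echet algebra.  We claim that any bounded linear map
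  $T\colon\CX(A)\to\C^{(\Z)}$ has finite rank.  Its range is spanned by
  the images of monomials, by~\eqref{eq:extension}.  If the rank is
  infinite, choose a sequence of monomials with linearly independent
  images.  After rescaling, their letters form a null sequence and hence
  a precompact set~$S$.  Then $T[S]$ spans an infinite-dimensional
  space, which is impossible for a bounded set in the fine bornology.

  Since $\CX(\Rat(S^1))$ is homotopy equivalent to~$\C^{(\Z)}$, every
  analytic class induces a map of finite rank on homology.  The inverse
  of the $\HL$-equivalence $\Rat(S^1)\to C^\ast(S^1)$ does not.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

The statement one would most like to have is that~\eqref{eq:comparison}
is an isomorphism for all Banach algebras.
Proposition~\ref{pro:nonseparable} disproves it.  For separable Banach
algebras~$A$, we have neither a proof nor a counterexample if $A$ lacks
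the bounded compact approximation property.  For separable
$C^\ast$-algebras, a counterexample could not be $\KK$-equivalent to
any algebra with this property.  In particular, it could be neither
nuclear nor in the UCT class.

Our proof uses the hypothesis in two ways.  Pointwise convergence of a
\emph{sequence} of operators exhausts the precompact sets by the
families~$\mathcal U_k$, and compactness gives the
bound~\eqref{eq:uniform}, which is uniform on each family.  The
approximation property alone only provides a net of operators, to which
the Mittag-Leffler argument does not apply.  Theorem~\ref{the:properties}
is not affected by this difficulty because smoothing operators and
compressions exist for every coefficient algebra.

\end{document}
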